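\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\G}{\mathcal G_h}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{The sharp threshold for the contact of a disk falling in a viscous incompressible fluid with the Tresca boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a rigid disk of mass $m$ falling in a two-dimensional Navier--Stokes fluid with the Tresca boundary conditions. Hillairet and Takahashi proved that the disk reaches the bottom of the container if its initial distance $h^0$ is small and $mh^0$ is large. We determine the threshold for contact. For a heavy disk of apparent weight $G$ released from rest, the critical distance is asymptotic to $\kappa_*m^{-1/2}\e^{-3G/16}$, where the universal constant $\kappa_*$ is defined by an ordinary differential equation. Above this distance, the disk hits the wall with nonzero speed. Below it, the disk never touches the wall, and the distance is asymptotic to an explicit multiple of $t^{-2}$.
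\end{abstract}

\tableofcontents

\section{Introduction}

Whether a smooth body immersed in a viscous fluid can reach a wall depends on the boundary conditions. With the no-slip condition, a disk or a ball does not reach a flat wall in finite time \cite{H07,HT09}. With the Navier condition on both boundaries, it does \cite{GVHW,Wang}. The Tresca condition lies between these two models, since the fluid slips only where the shear stress reaches a given level. For this condition, Hillairet and Takahashi \cite{HT} obtained contact for a very heavy disk starting close to the wall; see also the survey \cite[Section 8.4]{Osch}. We know of no necessary condition for contact in this model, and of no earlier example of a falling disk that avoids the wall. Here we show that both behaviours occur and we locate the transition.

We work with the system of \cite{HT}. Given $L>1$ and $L'>2$, set
\[
\Omega=(-L,L)\times(0,L'),\qquad B_h=B((1+h)e_2,1),\qquad \Omega_h=\Omega\setminus\overline{B_h}.
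\]
The fluid has density $\rho>0$. The disk has mass $m>\pi\rho$ and apparent weight $G=(m-\pi\rho)g$. Let $u^{\rm r}$ be the relative velocity, equal to $u-\lambda e_2$ on $\partial B_h$ and to $u$ on $\partial\Omega$. The equations are
\begin{gather}
\rho(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla p=0,\quad \operatorname{div}u=0\quad\text{in }\Omega_h,\label{sys1}\\
u^{\rm r}\cdot n=0,\quad |D(u)n\cdot\tau|\leq1,\quad (D(u)n\cdot\tau)(u^{\rm r}\cdot\tau)=-|u^{\rm r}\cdot\tau|\quad\text{on }\partial\Omega_h,\\
\dot h=\lambda,\qquad m\dot\lambda=-\int_{\partial B_h}(2D(u)-pI_2)n\cdot e_2-G.\label{sys3}
\end{gather}
Here $D(u)=Du$ is the symmetric gradient, $n$ is the normal pointing out of the fluid and $\tau$ is a unit tangent. The initial data are $(h^0,\lambda^0,u^0)$.

Let $V_h$ be the space of fields $w\in L^2(\Omega)$ which are divergence free in $\Omega$, tangent to $\partial\Omega$, of class $H^1$ in $\Omega_h$, and equal to a constant $\ell_we_2$ in $B_h$. We define $w^{\rm r}$ as above, with the trace from the fluid side. We write $\|\cdot\|$ for the norm of $L^2(\Omega_h)$, and we set
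\[
(u,w)_h=\rho\int_{\Omega_h}u\cdot w+m\ell_u\ell_w,\qquad \|w\|_h^2=(w,w)_h,\qquad j(w)=2\int_{\partial\Omega_h}|w^{\rm r}|.
\]
A \emph{weak solution} of \eqref{sys1}--\eqref{sys3} on $[0,T)$ consists of a locally Lipschitz function $h$ with values in $(0,L'-2)$ and a field $u(t)\in V_{h(t)}$. They satisfy $\ell_u=\lambda=\dot h$, $\|u\|\in L^\infty_{\rm loc}([0,T))$ and $\|\nabla u\|\in L^2_{\rm loc}([0,T))$, they attain the data weakly, and
\begin{equation}\label{weak}
\ddt(u,w)_h-\rho\int_{\Omega_h}u\cdot(\partial_tw+u\cdot\nabla w)-m\lambda\dot\ell_w+2\int_{\Omega_h}Du:Dw+G\ell_w+j(u)-j(u-w)\leq0.
\end{equation}
This is required, in the sense of distributions, for all $w(t)\in V_{h(t)}$ with $\|\nabla w\|\in L^\infty_{\rm loc}$ and $\|\partial_tw\|,\dot\ell_w\in L^2_{\rm loc}$. The derivative $\partial_tw$ is taken inside the fluid domain, as it is when \eqref{weak} is used in \cite{HT}.

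By \cite[Theorem 1.1]{HT}, which relies on the method of \cite{BSMT}, every datum with $u^0\in L^2$ divergence free and $(u^0)^{\rm r}\cdot n=0$ gives rise to a weak solution such that either $T=\infty$, or $h(t)$ tends to $0$ or to $L'-2$ as $t\to T$. By a \emph{solution} we mean any such weak solution. We denote by
\[
K=\tfrac12\|u\|_h^2,\qquad E=K+Gh
\]
its kinetic and total energies, and by $K^0$ the initial kinetic energy. The model has neither rotation nor horizontal motion, so it describes configurations which are symmetric about the vertical axis. Accordingly we assume that $u^0$ is \emph{symmetric}: $u^0_1$ is odd and $u_2^0$ is even in $x_1$. We say that \emph{an impact occurs} if
\[
T<\infty,\qquad \lim_{t\to T}h(t)=0,\qquad \limsup_{t\to T}\dot h(t)<0 .
\]

The main theorem of \cite{HT} gives $T<\infty$ and $h(t)\to0$ when $\lambda^0=0$, $h^0$ is small and $mh^0$ is large. The true critical distance is exponentially small in $m$. We set
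\[
h_c(m)=3\sqrt2\,\e\,y_*\,\frac{\e^{-3G/16}}{\sqrt m},
\]
where $y_*\in(0,\infty)$ is the universal constant of Lemma \ref{L:ode}. In all statements $L,L',\rho,g$ and a number $\bar h<L'-2$ are fixed. Our main result is the following.

\begin{Theorem}\label{T:main}
For every $\epsilon\in(0,1)$ there exist $m_0,\delta>0$ such that every solution with $m\geq m_0$, $h^0\leq\bar h$ and $K^0\leq\delta h^0$ has the following properties.
\begin{enumerate}
\item[(i)] If $h^0\geq(1+\epsilon)h_c(m)$, an impact occurs.
\item[(ii)] If $h^0\leq(1-\epsilon)h_c(m)$, then $T=\infty$: the disk never touches the boundary.
\end{enumerate}
\end{Theorem}

Inverting $h_c$ gives the critical weight for a release from rest at distance $h^0\to0$:
\[
G=\frac{16}3|\ln h^0|-\frac83\ln|\ln h^0|+\frac83\ln\frac{27\,\e^2g\,y_*^2}{8}+o(1).
\]
The next result gives contact for initial velocities of any size.

\begin{Theorem}\label{T:contact}
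There exists $C_*$ such that an impact occurs whenever $h^0\leq\bar h$ and
\[
N:=G-\frac{16}3\ln_+\frac1{h^0\sqrt m}\ \geq\ C_*\Big(1+\frac{K^0}{h^0}\Big).
\]
If $h^0$ is small enough, the symmetry of $u^0$ is not needed.
\end{Theorem}

If $\lambda^0=0$, $\|u^0\|$ is bounded and $mh^0$ is large, then $N\geq gm/2$ and the hypothesis holds. Thus Theorem \ref{T:contact} contains the result of \cite{HT}.

To describe the motion without contact, we introduce the increasing bijection of $[0,\infty)$
\[
f(\nu)=8\int_0^\infty\min\Big(1,\frac{3\nu\xi}{(1+\xi^2/2)^2}\Big)\frac{\xi\,d\xi}{1+\xi^2/2}.
\]

\begin{Theorem}\label{T:long}
For every $m>\pi\rho$ there exists $h_1>0$ such that every solution with $h^0\leq h_1$ and $K^0\leq h^0/4$ is global and satisfies
\[
\lim_{t\to\infty}t^2h(t)=4/\nu_G^2,\qquad\text{where } f(\nu_G)=G.
\]
The same limit holds in case (ii) of Theorem \ref{T:main}.
\end{Theorem}

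We do not decide what happens in the window $h^0=(1+o(1))h_c(m)$. Nor do we show that every global solution has the behaviour of Theorem \ref{T:long}.

These results express that the drag on a disk descending with speed $V$ is close to $f(Vh^{-3/2})$. One has $f(\nu)=3\sqrt2\pi\nu$ for small $\nu$, which is the no-slip law, and $f(\nu)=\frac{16}3\ln(3\sqrt2\,\e\,\nu)+o(1)$ for large $\nu$. Our test functions belong to the family used in \cite{H07,GVHW,HT}, and bounding the drag by minimizing the dissipation in the gap is an idea used in \cite{GVH}. We insert these test functions in a relative energy inequality. The main difficulty is (ii). The fluid can store an energy much larger than $h$, and we must show that it cannot return this energy to the disk quickly. To this end we compare $u$ with a time average of its part outside the slip zone. This is a variant of the time regularization of Landes \cite{Landes}.

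The paper is organized as follows. Section \ref{S:main} reduces Theorem \ref{T:main} to Theorem \ref{T:contact} and two lemmas. Section \ref{S:rel} contains the relative energy inequality and the test functions. The results on contact are proved in Section \ref{S:contact}, and the criterion for its absence in Section \ref{S:trap}. Theorem \ref{T:long} is proved in Section \ref{S:long}.

\section{Main steps in the proof of Theorem \ref{T:main}}\label{S:main}

Unless otherwise stated, $c,C>0$ depend only on $L,L',\rho,g$ and on an upper bound $\bar h<L'-2$ for $h$. We set $A=\e^{3G/16}$ and
\[
I=(-\tfrac12,\tfrac12),\qquad H(x_1)=h+1-\sqrt{1-x_1^2},\qquad \G=\{x_1\in I,\ 0<x_2<H(x_1)\}.
\]
Each $w\in V_h$ can be written $w=\nabla^\perp\psi_w=(-\partial_2\psi_w,\partial_1\psi_w)$, with $\psi_w=0$ on $\partial\Omega$ and $\psi_w=\ell_wx_1+c_w$ in $B_h$. Thus
\begin{equation}\label{flux}
\int_0^Hw_1\,dx_2=-(\ell_wx_1+c_w)\qquad(x_1\in I),
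\end{equation}
and the constant $c_w$ vanishes if $w$ is symmetric.

\subsection{Inequalities of Korn type}

The first two assertions below are variants of those in \cite[Section 2.1]{HT}.

\begin{Lemma}\label{L:korn}
For $0<h\leq\bar h$ and $w\in V_h$,
\begin{gather}
2\|Dw\|^2=\|\nabla w\|^2+\int_{\partial B_h}|w^{\rm r}|^2,\label{korn}\\
|\ell_w|\leq C\|w\|,\qquad \|w\|^2+\int_{\G}\frac{|w|^2}H+\frac{\ell_w^2}{\sqrt h}\leq C\|Dw\|^2,\label{poinc}\\
\|w\|_{L^4(\Omega_h)}^4\leq C\|w\|\,\|Dw\|^3.\label{lady}
\end{gather}
If $w$ is symmetric, then also
\begin{equation}\label{symm}
\int_{\G}\frac{|w|^2}H\leq Ch^{-1/4}\|w\|\,\|Dw\|.
\end{equation}
\end{Lemma}

\begin{proof}
By density we may take $w$ smooth. Then $2\|Dw\|^2-\|\nabla w\|^2=\int_{\partial\Omega_h}(w\cdot\nabla w)\cdot n$, and the flat walls do not contribute. On the circle $w=w^{\rm r}+\ell_we_2$. There $(w^{\rm r}\cdot\nabla w)\cdot n=|w^{\rm r}|^2$, while $\partial_2w\cdot n$ is a tangential derivative of $\partial_2\psi_w$. This proves \eqref{korn}.

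Every point of $\Omega_h$ is joined within $\Omega_h$ to $\partial\Omega$ by a horizontal segment and by a vertical one. At their endpoints $w_1$, respectively $w_2$, vanishes. Hence $\|w\|\leq C\|\nabla w\|$. By \eqref{flux} and parity,
\[
\ell_w^2\int_I\frac{x_1^2}H\leq\|w\|^2,\qquad \ell_w^2\int_I\frac{x_1^2}{H^2}\leq\int_{\G}\frac{|w|^2}H.
\]
The two integrals over $I$ are at least $c$ and $ch^{-1/2}$. Finally, $H^{-1}\int_0^H|w|^2\leq2|w(x_1,H)|^2+2H\int_0^H|\partial_2w|^2$. With \eqref{korn}, this gives \eqref{poinc}.

On a segment of length $l$ one has $\sup|w|^2\leq l^{-1}\int|w|^2+2\int|w||\nabla w|$. The components of the horizontal sections of $\Omega_h$, and those of its vertical sections outside $\G$, have length at least $c$. Therefore $\int\sup_{x_1}|w|^2dx_2\leq C\|w\|\|Dw\|$ and $\int\sup_{x_2}|w|^2dx_1\leq C\|Dw\|^2$. The product of these bounds gives \eqref{lady}.

If $w$ is symmetric, each component of $w+\ell_wx_1e_1/H$ vanishes somewhere on each vertical section of $\G$. The Poincar\'e inequality on these sections gives $\int_{\G}|w|^2/H\leq C\ell_w^2h^{-1/2}+C\|w\|\|\nabla w\|$. Then \eqref{symm} follows from the two bounds on $\ell_w$ in \eqref{poinc}.
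\end{proof}

\subsection{The reduced equation}

Near the threshold, the natural variables are
\begin{equation}\label{scale}
\eps=\frac{3\sqrt2\,\e}{A\sqrt m},\qquad U=\sqrt{\frac\eps m},\qquad t=\sqrt{m\eps}\,s,\qquad h=\eps y,\qquad\lambda=-Uq.
\end{equation}
Thus $h_c(m)=\eps y_*$. We shall see that the limit dynamics is
\begin{equation}\label{ode}
y'=-q,\qquad q'=\frac{16}3\ln\frac{y^{3/2}}q,\qquad y(0)=y^0,\quad q(0)=0.
\end{equation}
Near $s=0$, a unique solution with $q>0$ is obtained by taking $q$ as the independent variable. Since $q'$ has the sign of $y^{3/2}-q$, the trajectory is a graph $q^2=Q(y)$ over $(0,y^0]$, with $0<Q\leq(y^0)^3$ on $(0,y^0)$ and
\begin{equation}\label{Qeq}
\frac{dQ}{dy}=\frac{16}3\ln\frac Q{y^3}.
\end{equation}
As $dQ/dy\leq C-16\ln y$, the limit $Q(0^+)$ exists. If it is zero, then $Q=O(y|\ln y|)$ near $0$.

\begin{Lemma}\label{L:ode}
There exists $y_*\in(0,\infty)$ such that $Q(0^+)>0$ if $y^0>y_*$, and $\liminf_{y\to0}Q(y)/y<1/2$ if $y^0<y_*$.
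\end{Lemma}

\begin{proof}
The graphs are ordered like $y^0$. For small $y^0$ the graph stays below the line $Q=y/4$, because $dQ/dy>1/4$ on this line. On the other hand, the solution of \eqref{Qeq} with $Q(0)=1$ vanishes at some $y^0>0$. Otherwise $dQ/dy\leq C\sqrt Q$ for $y\geq1$, so that $Q\leq Cy^2$ and $dQ/dy\to-\infty$, which is absurd. Hence $y_*=\inf\{y^0:Q(0^+)>0\}$ is positive and finite.

Call a graph exceptional if $Q(0^+)=0$ and $\liminf Q/y\geq1/2$. For such a graph, \eqref{Qeq} gives $dQ/dy\to\infty$, and so $Q/y\to\infty$, as $y\to0$. If $Q_1>Q_2$ are both exceptional, then for small $y$
\[
\frac d{dy}(Q_1-Q_2)\leq\frac{16}3\frac{Q_1-Q_2}{Q_2}\leq\frac{Q_1-Q_2}{2y}.
\]
Thus $Q_1-Q_2\geq c\sqrt y$ near $0$, contradicting $Q_1=O(y|\ln y|)$. So at most one graph is exceptional. If it started from $y^0<y_*$, all the graphs starting in $(y^0,y_*)$ would be exceptional too.
\end{proof}

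\subsection{Final step of the proof of Theorem \ref{T:main}}

The following two lemmas are proved in Sections \ref{S:contact} and \ref{S:trap}.

\begin{Lemma}\label{L:limit}
Consider a sequence of solutions with $m\to\infty$, $h^0/\eps\to y^0\in(0,\infty)$ and $K^0/\eps\to0$. Let $(y,q)$ solve \eqref{ode}. Then $h/\eps\to y$ and $K/\eps\to q^2/2$, uniformly on every interval $0\leq s\leq s_1$ on which $y>0$. If $y^0>y_*$, an impact occurs for all but finitely many terms of the sequence.
\end{Lemma}

\begin{Lemma}\label{L:trap}
There exists $c_0>0$, depending only on $L,L',\rho,g$ and on a positive lower bound for $G$, with the following property. If a solution satisfies, at some time $t_0$,
\begin{equation}\label{trap}
K\leq h/4,\qquad AE\leq c_0\sqrt m,
\end{equation}
then $T=\infty$, and \eqref{trap} holds at arbitrarily large times.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
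Suppose that the statement fails along a sequence with $m\to\infty$ and $K^0/h^0\to0$. We may assume that $h^0/\eps\to y^0\in[0,\infty]$, and then $y^0\neq y_*$. If $y^0=\infty$, then $N=\min(G,\frac{16}3\ln(Ah^0\sqrt m))\to\infty$ and Theorem \ref{T:contact} gives an impact. If $y_*<y^0<\infty$, Lemma \ref{L:limit} gives an impact.

For the remaining cases, note that $K\leq h/4$ implies $AE/\sqrt m\leq Ch/\eps$. If $y^0=0$, then \eqref{trap} eventually holds with $t_0=0$. If $0<y^0<y_*$, Lemma \ref{L:ode} provides $s_1$ such that $q(s_1)^2/2<y(s_1)/4$, with $y(s_1)$ as small as we wish. By Lemma \ref{L:limit}, \eqref{trap} eventually holds with $t_0=\sqrt{m\eps}\,s_1$. So $T=\infty$ in both cases. Every case contradicts the choice of the sequence.
\end{proof}

\section{Relative energy and test functions}\label{S:rel}

\subsection{The relative energy inequality}

Fix a function $\beta=\beta(h,x)$, smooth for $x\in\overline{\Omega_h}$ and even in $x_1$, such that
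\[
\beta=1\text{ on }\partial B_h,\qquad\beta=0\text{ on }\partial\Omega,\qquad\beta=x_2/H\text{ in }\G,
\]
and whose derivatives are bounded outside $\G$ uniformly for $h\leq\bar h$. To build it, glue $x_2/H$ to a radial cut-off around the disk, in the part $1/2<|x_1|<3/4$ of the region below the disk.

The flow $\partial_hX_h=\beta(h,X_h)e_2$ maps $\Omega_{h^0}$ onto $\Omega_h$ and preserves $x_1$. Hence $w\mapsto\hat w=\psi_w\circ X_h$ identifies $V_h$ with a fixed space $\hat V$, without changing $\ell_w$. We say that $w(t)$ is \emph{transported} if $\hat w$ is constant. In that case $\partial_tw=\lambda\mathcal Tw$, where $\mathcal Tw=-\nabla^\perp(\beta\partial_2\psi_w)$. Our estimates involve the convex functional
\[
J(w)=\|Dw\|^2+j(w).
\]

\begin{Lemma}\label{L:rel}
Every solution satisfies $\hat u\in C([0,T);H^1)$, and $E$ is locally absolutely continuous with
\begin{equation}\label{energy}
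\dot E=-J(u)-\|Du\|^2.
\end{equation}
If $\hat z\in H^1_{\rm loc}(\hat V)$, $\ell=\ell_z$ and $v=u-z$, then $\|v\|_h^2$ is locally absolutely continuous and
\begin{equation}\label{rel}
\frac12\ddt\|v\|_h^2+\|Dv\|^2+J(u)-J(z)+(G+m\dot\ell)(\lambda-\ell)\leq-\rho\int_{\Omega_h}v\cdot(\partial_tz+u\cdot\nabla z).
\end{equation}
If $u^0$ is symmetric, so is $u(t)$.
\end{Lemma}

For the Navier condition, the energy equality is proved in \cite{Bravin}.

\begin{proof}
We work on a compact time interval, so constants may depend on $\min h$. For transported $w$, define $\langle\zeta,w\rangle$ by
\begin{equation}\label{eq}
\ddt(u,w)_h=\rho\int u\cdot(\lambda\mathcal Tw+u\cdot\nabla w)-2\int Du:Dw-G\ell_w-\langle\zeta,w\rangle.
\end{equation}
Applying \eqref{weak} to $\pm w$ gives $j(u)-j(u-w)\leq\langle\zeta,w\rangle\leq j(w)$. Since $\hat V$ is separable, $\zeta\in L^\infty(\hat V')$ and $\zeta(t)$ is a subgradient of $j$ at $u(t)$ for almost every $t$. In particular $\langle\zeta,u\rangle=j(u)$.

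Let $\mathsf M(t)$ represent $(\cdot,\cdot)_{h(t)}$ on the completion of $\hat V$ for this scalar product. It is Lipschitz in $t$. The Reynolds formula gives $\langle\dot{\mathsf M}\hat w,\hat w\rangle=2\rho\int w\cdot(\lambda\mathcal Tw+u\cdot\nabla w)$. By the usual Ladyzhenskaya inequality, $u\in L^4_tL^4_x$, so \eqref{eq} shows that $(\mathsf M\hat u)'\in L^2(\hat V')$. The Lions--Magenes lemma now gives the continuity of $\hat u$ and
\[
\ddt\langle\mathsf M\hat u,\hat u\rangle=2\langle(\mathsf M\hat u)',\hat u\rangle-\langle\dot{\mathsf M}\hat u,\hat u\rangle.
\]
(For a Lipschitz $\mathsf M$ the proof is the usual mollification in time, with the Friedrichs commutator lemma.) The transport terms cancel, and we obtain \eqref{energy}.

By \eqref{eq}, the product rule and the Reynolds formula,
\begin{align*}
\ddt(u,z)_h&=\rho\int u\cdot(\partial_tz+u\cdot\nabla z)+m\lambda\dot\ell-2\int Du:Dz-G\ell-\langle\zeta,z\rangle,\\
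\frac12\ddt\|z\|_h^2&=\rho\int z\cdot(\partial_tz+u\cdot\nabla z)+m\ell\dot\ell.
\end{align*}
Combining these with \eqref{energy}, with $\langle\zeta,z\rangle\leq j(z)$ and with $2Du:Dv=|Du|^2-|Dz|^2+|Dv|^2$ yields \eqref{rel}.

The mirror image $\bar u$ of $u$ is a solution with the same $h$. Apply the Lions--Magenes lemma to $v=u-\bar u$. Since subgradients are monotone,
\[
\frac12\ddt\|v\|_h^2+2\|Dv\|^2\leq-\rho\int v\cdot(v\cdot\nabla\bar u)\leq C\|v\|\|Dv\|\|\nabla\bar u\|.
\]
If $v(0)=0$, Gronwall's lemma gives $v=0$.
\end{proof}

\subsection{A lower bound for $J$}

Let $\varphi\in H^1(0,H)$, $|\sigma|\leq1$ and $\alpha>0$. Integrating $2\sigma(1-2x_2/H)\varphi'$ by parts and using Young's inequality, we find
\begin{equation}\label{oned}
\frac\alpha2\int_0^H|\varphi'|^2+2|\varphi(0)|+2|\varphi(H)|\geq\frac{4\sigma}H\int_0^H\varphi-\frac{2}{3\alpha}\sigma^2H.
\end{equation}
We apply this with $\alpha=1$ to $u_1(x_1,\cdot)$, and we use \eqref{korn} and \eqref{flux}. For every $u\in V_h$ with $\ell_u=\lambda$ and every even function $\sigma:I\to[0,1]$, we obtain
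\begin{equation}\label{lower}
J(u)\geq4|\lambda|\int_I\frac{\sigma|x_1|}H\,dx_1-\frac23\int_I\sigma^2H\,dx_1.
\end{equation}
Here \eqref{oned} is used with $-\operatorname{sign}(\lambda x_1)\sigma(x_1)$, so $c_u$ disappears by parity. Since $x_1=H'\sqrt{1-x_1^2}$, we also have, uniformly in $h$,
\begin{equation}\label{log}
4\int_{-r}^r\frac{|x_1|}H\,dx_1=8\ln\frac{H(r)}h+O(r^2)\qquad(0<r\leq1/2).
\end{equation}

\subsection{The test functions}

Let $k:\mathbb R\to[0,1]$ be smooth, even and equal to $1$ outside a compact set. Let $r>0$ be such that $k(x_1/r)=1$ for $|x_1|\geq1/4$, and such that $h\leq Rr^2$ for a fixed constant $R$. Set $\kappa=k(x_1/r)$ in $\G$ and $\kappa=1$ in the rest of $\Omega_h$. Define
\begin{equation}\label{test}
\Psi=x_1\big(\beta+\kappa\,(3\beta^2-2\beta^3-\beta)\big),\qquad w=\nabla^\perp\Psi\text{ in }\Omega_h,\qquad w=e_2\text{ in }B_h.
\end{equation}
Then $w\in V_h$ is symmetric, and $w^{\rm r}=0$ wherever $\kappa=1$.

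\begin{Lemma}\label{L:test}
Let $z=\ell w$, where $\ell$ and $r$ are Lipschitz functions of time and $\ell$ is bounded. Let $v=u-z$. With constants depending also on $k$, $R$ and a bound for $|\ell|$, one has $\|w\|\leq C$,
\begin{equation}\label{upper}
J(z)\leq\int_I\Big(6\ell^2\frac{\kappa^2x_1^2}{H^3}+4|\ell|\frac{(1-\kappa)|x_1|}H\Big)dx_1+C\frac{\ell^2}{\sqrt h}+C|\ell|r^2,
\end{equation}
and
\begin{multline}\label{rel2}
\frac12\ddt\|v\|_h^2+\frac12\|Dv\|^2+J(u)-J(z)+(G+m\dot\ell)(\lambda-\ell)\\
\leq C\Big(|\dot\ell|+\frac{|\ell\dot r|}r\Big)\|v\|+C\frac{\ell^2}{\sqrt h}\big(\ell^2+\|v\|^2\big).
\end{multline}
If $|\ell|$ is small enough, the symmetry of $u$ is not needed.
\end{Lemma}

\begin{proof}
Outside $\G$, all the derivatives of $\Psi$ are bounded. In $\G$ we have $|x_1|+|H'|\leq C\sqrt H$, and $H\leq Cr^2$ on the support of $\kappa'$. Hence
\begin{equation}\label{der}
|\partial_1^a\partial_2^b\partial_h^d\Psi|\leq CH^{(1-a)/2-b-d}\qquad(a+b\leq2,\ d\leq1),
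\end{equation}
and $r\partial_r\Psi$ obeys the same bounds. In particular $\|w\|+\|r\partial_rw\|\leq C$.

We compute $J(z)$ with \eqref{korn}. One has $\frac12\int_0^H|\partial_2^2\Psi|^2dx_2=6\kappa^2x_1^2/H^3$. By \eqref{der}, the other second derivatives and the boundary term of \eqref{korn} contribute $O(\ell^2h^{-1/2})$. The measure $|w^{\rm r}|\,d\gamma$ equals $(1-\kappa)|x_1|H^{-1}dx_1$ on the wall. On the circle it equals the same expression multiplied by $1+H'^2$. This gives \eqref{upper}.

To bound the right-hand side of \eqref{rel}, write
\[
\partial_tz+u\cdot\nabla z=(\dot\ell w+\ell\dot r\partial_rw)+(\ell\lambda\partial_hw+\ell^2w\cdot\nabla w)+\ell\,v\cdot\nabla w.
\]
The first group gives the first term on the right of \eqref{rel2}. In $\G$, \eqref{der} gives $|\partial_hw|+|w\cdot\nabla w|\leq CH^{-3/2}$, and $\int_{\G}H^{-2}\leq Ch^{-1/2}$. By \eqref{poinc}, the second group thus contributes at most
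\[
C|\ell|(|\lambda|+|\ell|)h^{-1/4}\|Dv\|\leq\tfrac14\|Dv\|^2+C\ell^2h^{-1/2}(\ell^2+\|v\|^2).
\]
For the last term, $|\partial_2w_1|\leq CH^{-3/2}$ and the other entries of $\nabla w$ are $O(H^{-1})$. Moreover $\|v_2/H\|_{L^2(\G)}\leq\|\partial_2v_2\|$. So the last term contributes at most
\[
C|\ell|\Big(\|v\|^2+\int_{\G}\frac{|v|^2}H\Big)^{1/2}\|Dv\|.
\]
By \eqref{symm} and Young's inequality, this is bounded by $\frac14\|Dv\|^2+C\ell^4h^{-1/2}\|v\|^2$. Without symmetry, \eqref{poinc} bounds it by $C|\ell|\|Dv\|^2$, which is absorbed if $|\ell|$ is small.
\end{proof}

\section{Proof of Theorem \ref{T:contact} and of Lemma \ref{L:limit}}\label{S:contact}

\subsection{Proof of Theorem \ref{T:contact}}

We may assume $N\geq1$, so that $N\leq G\leq gm$ and $m\leq CG$. Set
\[
t_*=\sqrt{mh^0/N},\qquad W=h^0/t_*\leq\sqrt{gh^0},\qquad\ell(t)=-Nt/m,\qquad r^3=c_1\max\big(\sqrt{h^0/m},(h^0)^{3/2}\big),
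\]
where the constant $c_1$ ensures $r\leq1/8$. Take $k=0$ on $[-1,1]$ and $k=1$ outside $[-2,2]$. Let $z=\ell w$ and $v=u-z$. Distinguishing the cases $h^0\sqrt m\leq1$ and $h^0\sqrt m>1$, we check that
\begin{equation}\label{param}
8\ln\frac{r^2}{h^0}=G-N+O(1),\qquad r^3t_*\leq Ch^0,\qquad W\leq C\sqrt N\,r^3.
\end{equation}

Fix $\gamma\in(0,1/8)$ with $(1+2\gamma)\bar h<L'-2$. Consider the maximal interval $[0,T')\subset[0,T)$ on which $\|v\|_h^2<\gamma^2Nh^0$. It is nonempty if $C_*$ is large. On this interval $|\lambda-\ell|\leq\gamma W$, so that
\[
\Big|\frac{h}{h^0}-1+\frac{t^2}{2t_*^2}\Big|\leq\gamma\frac t{t_*}.
\]
Hence $T'\leq2t_*$, $|\ell|\leq 2W$ and $h\leq(1+2\gamma)h^0$. Moreover $h\geq h^0/2$ for $t\leq t_*/2$, and $\dot h\leq-W/4$ for $t\geq t_*/2$. It follows that
\begin{equation}\label{integ}
\int_0^{T'}\sqrt{h^0/h}\,dt\leq Ct_*.
\end{equation}

We use \eqref{lower} with $\sigma=\mathbf 1_{(-r,r)}$, together with \eqref{log}, \eqref{upper} and \eqref{param}. Since $1+|\ln(h/h^0)|\leq C\sqrt{h^0/h}$, we get
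\[
J(z)-J(u)\leq(G-N)(|\ell|-|\lambda|)+CW\sqrt{h^0/h}+Cr^3+CW^2(r^{-3}+h^{-1/2}).
\]
Now $G+m\dot\ell=G-N\geq0$ and $|\ell|-|\lambda|\leq\lambda-\ell$. Also $|\dot\ell|\|v\|\leq(W^2+\|v\|^2)/t_*$. Therefore \eqref{rel2} and \eqref{param} give
\[
\ddt\|v\|_h^2\leq\frac C{t_*}\sqrt{\frac{h^0}h}\,\big(\sqrt N\,h^0+\|v\|_h^2\big).
\]
By \eqref{integ} and Gronwall's lemma, $\|v\|_h^2\leq C(K^0+\sqrt Nh^0)$. This is less than $\gamma^2Nh^0/2$ if $C_*$ is large. Hence $T=T'\leq2t_*$, and an impact occurs. If $h^0$ is small, so is $|\ell|$, and symmetry has not been used. \qed

\begin{Remark}
An impact is possible for every $m>\pi\rho$. Fix $\ell<0$, take $r=1/8$ and $k$ as above, and let $u^0=\ell w$. As long as $\|v\|_h\leq\sqrt m|\ell|/2$, we have $\dot h\leq\ell/2$, and \eqref{rel2} gives $\ddt\|v\|_h^2\leq Ch^{-1/2}$ with $C=C(m,\ell)$. Thus $\|v\|_h^2\leq C\sqrt{h^0}$, and an impact occurs if $h^0$ is small.
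\end{Remark}

\subsection{Proof of Lemma \ref{L:limit}}

We use the variables \eqref{scale}. For the $n$-th solution we write $h=\eps y_n$ and $\lambda=-Uq_n$, so that $y_n'=-q_n$. Let $a(s)$ be a Lipschitz function with values in a compact subset of $(0,\infty)$, and set
\[
\ell=-Ua,\qquad r^3=12|\ell|,\qquad F=8\ln\frac{r^2}{2h}+\frac{16}3=G+\frac{16}3\ln\frac a{y_n^{3/2}}.
\]
The last equality is the reason for the value of $\eps$. As long as $y_n$ stays bounded from above, $r\to0$ and $h/r^2\to0$ uniformly, and $F>0$ for large $n$.

In \eqref{lower} we choose $\sigma=\min(1,r^3/|x_1|^3)$. By \eqref{log} and the change of variable $x_1=r\xi$,
\[
4\int_I\frac{\sigma|x_1|}H=F+o(1),\qquad\frac23\int_I\sigma^2H=\Big(\frac49+o(1)\Big)r^3=\Big(\frac{16}3+o(1)\Big)|\ell|.
\]
In the same way, if $k$ vanishes near $0$, the integral in \eqref{upper} equals
\[
|\ell|\Big(8\ln\frac{r^2}{2h}+4\int_{\mathbb R}\frac{k^2}{\xi^4}\,d\xi+8\int_{\mathbb R}\frac{\mathbf 1_{|\xi|<1}-k}{|\xi|}\,d\xi+o(1)\Big).
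\]
For $k=\min(1,|\xi|^3)$ the two integral terms are $16/3$ and $-16/3$. Given $\delta>0$, we fix a smooth $k$, vanishing near $0$, for which their sum is at most $\delta$. Then $z=\ell w$ satisfies
\[
J(z)-J(u)\leq F(\lambda-\ell)+(\delta+o(1))(|\lambda|+|\ell|)+O(\ell^2h^{-1/2}).
\]

Set $X=\|u-z\|_h^2/\eps$, so that $X\geq(q_n-a)^2$. We insert the last bound in \eqref{rel2} and divide by $U$. We have $m\dot\ell=-a'$, and $\ell^2h^{-1/2}/U=O(m^{-1/2}y_n^{-1/2})$. The first term on the right of \eqref{rel2}, divided by $U$, is $O(m^{-1/2}\sqrt X)$. Hence, as long as $X\leq1$ and $y_n$ is bounded,
\begin{equation}\label{X}
\frac12X'\leq\Big|a'-\frac{16}3\ln\frac{y_n^{3/2}}a\Big|\sqrt X+C\delta+o(1)\,y_n^{-1/2}.
\end{equation}
Here $C$ depends only on $\sup a$, and $o(1)\to0$ as $n\to\infty$ for fixed $a$ and $\delta$.

\medskip\noindent\textbf{Convergence.} For small $s_0>0$, take $a=q(\cdot+s_0)$ and $\bar y=y(\cdot+s_0)$. The first term on the right of \eqref{X} is then $8|\ln(y_n/\bar y)|\sqrt X$. As long as $Z=X+(y_n-\bar y)^2$ is small, it satisfies
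\[
Z'\leq CZ+C\delta+o(1)\quad\text{on }[0,s_1],
\]
with $C$ independent of $s_0$ and $\delta$. Since $\|z\|^2=O(U^2)=o(\eps)$, we have $\limsup Z(0)\leq q(s_0)^2+(y^0-y(s_0))^2$. We apply Gronwall's lemma, let $n\to\infty$, and then let $s_0,\delta\to0$. This gives $y_n\to y$, $q_n\to q$ and $\|u\|^2/\eps\to0$, uniformly on $[0,s_1]$.

\medskip\noindent\textbf{Impact.} Assume $y^0>y_*$. Choose $s_1$ so that $y_1=y(s_1)$ is small. The number $q(s_1)$ tends to $\sqrt{Q(0^+)}>0$ as $y_1\to0$. For $s\geq s_1$ we use \eqref{X} with $a\equiv q(s_1)$ and $\delta=1$. By the previous step, $X(s_1)=o(1)$. As long as $\sqrt X\leq\min(1,a/2)$, we have $y_n'\leq-a/2$ and $X'\leq Cy_n^{-1/2}$. Thus $X\leq o(1)+C\sqrt{y_1}$, with $C$ independent of $y_1$. If $y_1$ is small and $n$ is large, the condition on $X$ therefore persists until $y_n$ vanishes, and an impact occurs. \qed

\section{Proof of Lemma \ref{L:trap}}\label{S:trap}

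We shall use the following Poincar\'e inequality. If $\phi\in H^2(\G)$ vanishes for $x_2=0$ and for $x_2=H$, then on almost every vertical section
\begin{equation}\label{section}
\int_0^H\Big(\frac{\phi^2}{H^4}+\frac{|\nabla\phi|^2}{H^2}\Big)dx_2\leq C\int_0^H|\nabla^2\phi|^2dx_2,
\end{equation}
with an absolute constant. Indeed $\partial_2\phi$ has mean zero on the section, and $\partial_1\phi=0$ at $x_2=0$.

\subsection{Removing the motion of the disk}

The next lemma splits off the logarithmic friction from $J(u)$. Its error term does not depend on the size of the flow far from the gap.

\begin{Lemma}\label{L:cut}
Let $u\in V_h$ be symmetric, let $\lambda=\ell_u$, and assume that $r=(|\lambda|+h^{3/2})^{1/3}$ is small enough. There exists $\tilde u\in V_h$, depending measurably on $(h,u)$, with $\psi_{\tilde u}=0$ in $B_h$ and
\begin{equation}\label{cut}
J(\tilde u)+\frac c{r^3}\|u-\tilde u\|^2+\frac{16}3|\lambda|\ln\frac{r^3}{h^{3/2}}\leq J(u)+Cr^3.
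\end{equation}
\end{Lemma}

\begin{proof}
Let $d<1/8$ be an absolute constant, to be chosen, and assume $r\leq d/4$. Take a smooth even function $\varrho(x_1)$, nondecreasing on $[0,\infty)$, such that
\[
\varrho=r\text{ on }[0,r],\qquad\varrho=x_1\text{ on }[2r,d],\qquad\varrho=2d\text{ on }[2d,\infty),
\]
and such that $|\varrho'|+|x_1\varrho''|$ is bounded independently of $r$ and $d$. Set
\[
\eta=\frac{r^2(r^2+r)}{\varrho^2(\varrho^2+r)}\quad\text{in }\G.
\]
We extend $\eta$ to $\Omega_h$ by its minimum $\eta_\infty$, which is comparable to $r^3$. Then $\eta\leq1$, with equality for $|x_1|\leq r$ in $\G$. In $\G$ we have $|x_1\eta'|+|x_1^2\eta''|\leq C\eta$, with $C$ independent of $d$. Since $h\leq r^2$, we have $H\leq2x_1^2$ for $|x_1|\geq r$. Consequently
\begin{equation}\label{weight}
\eta H^2\leq Cr^3\text{ in }\G,\qquad\int_r^{1/2}\frac{dx_1}{\eta H^2}\leq\frac C{r^3}\int_r^{1/2}\Big(1+\frac r{x_1^2}\Big)dx_1\leq\frac C{r^3}.
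\end{equation}

Let $\Psi$ be given by \eqref{test} with $k\equiv1$. Write $\psi=\psi_u$ and $\phi=\psi-\lambda\Psi$. By symmetry, $\phi$ vanishes on $\partial\Omega_h$. We define
\[
\tilde\psi=(1-\eta)\phi,\qquad\tilde u=\nabla^\perp\tilde\psi,
\]
both extended by $0$ in $B_h$. Since $\nabla^\perp\Psi$ does not slip, $\tilde u^{\rm r}=(1-\eta)u^{\rm r}$.

Write $\nabla^2\tilde\psi=(1-\eta)\nabla^2\psi+S$. Then $S=0$ in $\G\cap\{|x_1|<r\}$, and elsewhere
\[
|S|\leq|\lambda||\nabla^2\Psi|+2|\eta'||\nabla\phi|+|\eta''||\phi|.
\]
We use \eqref{der}, \eqref{section} and \eqref{weight}, and the fact that $\eta'$ is supported in $r\leq|x_1|\leq2d$. Setting $\mathcal D=\int_{\Omega_h}\eta|\nabla^2\psi|^2$, we obtain
\[
\int_{\Omega_h}\frac{|S|^2}\eta\leq C\frac{\lambda^2}{r^3}+C'd^2\,\mathcal D,
\]
where $C'$ is independent of $d$. We fix $d$ so that $C'd^2\leq1/4$. By convexity, $|\nabla^2\tilde\psi|^2\leq(1-\eta)|\nabla^2\psi|^2+|S|^2/\eta$. With \eqref{korn} and $|\lambda|\leq r^3$, this gives
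\[
J(u)-J(\tilde u)\geq\frac38\mathcal D+2\int_{\partial\Omega_h}\eta|u^{\rm r}|-Cr^3.
\]
On the sections $|x_1|<r$ of $\G$, we apply \eqref{oned} with $\alpha=1/2$ and $|\sigma|=1$. By \eqref{log},
\begin{equation}\label{cut1}
J(u)-J(\tilde u)\geq\frac18\mathcal D+8|\lambda|\ln\frac{r^2}h-Cr^3.
\end{equation}

It remains to estimate $u-\tilde u=\nabla^\perp(\lambda\Psi+\eta\phi)$. By \eqref{section}, \eqref{der} and \eqref{weight},
\[
\int_{\G}|\nabla(\eta\phi)|^2\leq C\int_{\G}\eta^2H^2|\nabla^2\phi|^2\leq C\lambda^2+Cr^3\mathcal D.
\]
Outside $\G$, the same integral is at most $C\eta_\infty^2(\lambda^2+\|u\|^2)$. As $\|u\|\leq C\|\nabla u\|$ and $\eta\geq\eta_\infty$, this is again bounded by $C\lambda^2+Cr^3\mathcal D$. Therefore $r^{-3}\|u-\tilde u\|^2\leq Cr^3+C\mathcal D$, and \eqref{cut} follows from \eqref{cut1}.
\end{proof}

\subsection{A Lyapunov functional}

We now assume \eqref{trap}. Constants may depend on a lower bound for $G$, so that $G$ and $m$ are comparable. They do not depend on $c_0$, which is chosen last. Put $E_0=E(t_0)$. For $t\geq t_0$ we have $h\leq E_0/G$. Since $A\geq\e^{cm}$, it follows that
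\begin{equation}\label{small}
A\sqrt m\,h\leq Cc_0,\qquad mh\leq CE_0\leq Cc_0,\qquad m\leq C|\ln E_0|,\qquad h(t_0)\geq cE_0/m.
\end{equation}
With a small constant $\mu_0$ to be fixed, set
\[
\mu=\mu_0\sqrt{m/h},\qquad\theta=\frac h{4E_0}\leq C.
\]
Let $\tilde u(t)$ be given by Lemma \ref{L:cut}. We define $z$ by the linear equation in $\hat V$
\[
\ddt\hat z=\mu\,(\hat{\tilde u}-\hat z),\qquad\hat z(t_0)=0.
\]
Thus $\psi_z=0$ in $B_h$ and $\partial_tz=\mu(\tilde u-z)+\lambda\mathcal Tz$. With $v=u-z$, we introduce
\[
\mathcal L=\frac12\|v\|_h^2+\frac{1+\theta}\mu J(z),\qquad\mathcal M=h-\theta E-\mathcal L.
\]
We have $\mathcal M(t_0)\geq h(t_0)/2$ and $\frac34h\leq\mathcal M+\mathcal L\leq h$.

Let $t_1=E_0^{-1/8}$. We work on the maximal interval starting at $t_0$, contained in $[t_0,t_0+t_1]\cap[0,T)$, on which $\mathcal M>E_0^{7/3}$. On this interval $\mathcal L\leq h$, so that
\begin{equation}\label{boot}
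m\lambda^2\leq2h,\qquad\|v\|^2\leq Ch,\qquad J(z)\leq\mu h=\mu_0\sqrt{mh},\qquad\|z\|^2\leq CE_0.
\end{equation}
In particular $r$ is small, so $\tilde u$ is defined, and $\mu r^3\leq2\mu_0$. We fix $\mu_0$ so that $\rho\mu/2\leq c\,r^{-3}$, where $c$ is the constant in \eqref{cut}.

\medskip\noindent\textbf{Step 1: the evolution of $J(z)$.} We express $J$ by \eqref{korn}, and differentiate it in $h$ along a transported field whose stream function $\psi$ vanishes in $B_h$. The derivative of the interior term is bounded by
\[
C\int_{\Omega_h}\big(|\nabla\beta||\nabla^2\psi|^2+|\nabla^2\beta||\nabla\psi||\nabla^2\psi|\big).
\]
On $\partial\Omega_h$ the arc length is preserved, and $|\nabla\psi|$ has logarithmic derivative $O(|\nabla\beta|)$. In $\G$ we have $|\nabla\beta|\leq C/H$ and $|\nabla^2\beta|\leq C/H^2$. By \eqref{section}, the derivative of $J$ is therefore at most $CJ/h$ in absolute value. Since $J$ is convex, we deduce
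\[
\ddt J(z)\leq\mu\big(J(\tilde u)-J(z)\big)+C\frac{|\lambda|}hJ(z).
\]
The logarithmic derivatives of $\mu$ and $\theta$ are $O(|\lambda|/h)$, and $J(z)\leq\mu h$. Using also \eqref{energy}, we obtain
\begin{equation}\label{step1}
\ddt\Big(\frac{1+\theta}\mu J(z)+\theta E-h\Big)\leq(1+\theta)\big(J(\tilde u)-J(z)\big)-\theta J(u)+C|\lambda|.
\end{equation}

\medskip\noindent\textbf{Step 2: the relative energy.} We estimate the right-hand side of \eqref{rel}. First,
\[
-\rho\mu\int v\cdot(\tilde u-z)\leq-\frac{\rho\mu}2\|v\|^2+\frac{\rho\mu}2\|u-\tilde u\|^2.
\]
Next, \eqref{section} gives $\|\mathcal Tz\|\leq C\|Dz\|$. So $|\lambda\int v\cdot\mathcal Tz|\leq C|\lambda|$ by \eqref{boot}.

The convective term is at most $C\|v\|_{L^4}(\|v\|_{L^4}+\|z\|_{L^4})\|Dz\|$. By \eqref{lady}, and because $\|Dz\|$ is small, $C\|v\|_{L^4}^2\|Dz\|\leq\frac12\|Dv\|^2$. Inequality \eqref{lady} also gives $\|v\|_{L^4}^2\leq C\mu^{-1/4}(\mu\|v\|^2+\|Dv\|^2)$. Hence
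\[
C\|v\|_{L^4}\|z\|_{L^4}\|Dz\|\leq\frac{\rho\mu}4\|v\|^2+\frac12\|Dv\|^2+C\mu^{-1/4}\|z\|^{1/2}\|Dz\|^{3/2}J(z).
\]
By \eqref{boot}, the coefficient of $J(z)$ is at most $Cm^{1/4}h^{1/2}E_0^{1/4}$. This is at most $\theta/2$ as soon as $h\geq C\sqrt m\,E_0^{5/2}$. The latter holds for small $c_0$, since $h\geq\mathcal M>E_0^{7/3}$ and $m\leq C|\ln E_0|$. Therefore
\begin{equation}\label{step2}
\frac12\ddt\|v\|_h^2\leq J(z)-J(u)+(G+C)|\lambda|+\frac{\rho\mu}2\|u-\tilde u\|^2-\frac{\rho\mu}4\|v\|^2+\frac\theta2J(z).
\end{equation}

\medskip\noindent\textbf{Step 3: a differential inequality for $\mathcal M$.} In the sum of \eqref{step1} and \eqref{step2}, the terms involving $J$ add up to $(1+\theta)(J(\tilde u)-J(u))-\frac\theta2J(z)$. We apply \eqref{cut} and find
\[
-\dot{\mathcal M}\leq(G+C)|\lambda|-\frac{16}3|\lambda|\ln\Big(1+\frac{|\lambda|}{h^{3/2}}\Big)+Ch^{3/2}-\frac{\rho\mu}4\|v\|^2-\frac\theta2J(z).
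\]
Since $\nu(b-\frac{16}3\ln\nu)\leq2\e^{3b/16}$ for all $\nu>0$ and all real $b$, this yields
\[
-\dot{\mathcal M}\leq C_1Ah^{3/2}-\Big(|\lambda|+\frac{\rho\mu}4\|v\|^2+\frac\theta2J(z)\Big).
\]
By \eqref{boot}, $|\lambda|\geq m\lambda^2/\sqrt{2mh}$. So the bracket is at least $c\min\big((mh)^{-1/2},\mu,\theta\mu\big)\mathcal L$. By \eqref{small} and \eqref{trap}, each of these three rates is at least $cA\sqrt h/c_0$. For small $c_0$ we conclude that
\[
-\dot{\mathcal M}\leq C_1A\sqrt h\,(h-2\mathcal L)\leq\tfrac23C_1A\sqrt h\,(2\mathcal M-\mathcal L).
\]
If the right-hand side is positive, then $\mathcal L\leq2\mathcal M$ and so $h\leq4\mathcal M$. In all cases
\[
\dot{\mathcal M}\geq-CA\,\mathcal M^{3/2}.
\]
Since $A\leq\sqrt m/E_0$, integration gives $\mathcal M^{-1/2}\leq C\sqrt{m/E_0}+CAt_1\leq C\sqrt m\,E_0^{-9/8}$. Thus
\begin{equation}\label{hlow}
h\geq\mathcal M\geq cE_0^{9/4}/m\geq2E_0^{7/3}.
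\end{equation}
Consequently $T>t_0+t_1$, and \eqref{hlow} holds on all of $[t_0,t_0+t_1]$.

\medskip\noindent\textbf{Step 4: iteration.} Suppose that $K>h/4$ on $[t_0+1,t_0+t_1]$. On this interval $E\leq(1+4G)K\leq Cm^2\|Du\|^2$, by \eqref{poinc}. Then \eqref{energy} gives
\[
E(t_0+t_1)\leq E_0\exp\big(-c(t_1-1)/m^2\big).
\]
For small $E_0$ this contradicts $E\geq Gh$ and \eqref{hlow}, because $t_1=E_0^{-1/8}$ and $m\leq C|\ln E_0|$. So $K\leq h/4$ at some time in $[t_0+1,t_0+t_1]$. As $E$ is nonincreasing, \eqref{trap} holds at that time. Iterating proves the lemma. \qed

\section{Proof of Theorem \ref{T:long}}\label{S:long}

In both situations of the theorem, \eqref{trap} holds at some time, so $T=\infty$. Constants may now depend on $m$.

\medskip\noindent\textbf{Step 1: $h\to0$.} By \eqref{energy} and \eqref{poinc}, $\|Du\|\in L^2(0,\infty)$ and $\dot K\leq-cK+C\|Du\|$. Hence $K\to0$. Since $E$ converges, $h$ has a limit $h_\infty$. Suppose $h_\infty>0$, and use \eqref{rel2} with $k\equiv1$ and a constant $\ell<0$. This gives $\frac12\ddt\|v\|_h^2\leq G\ell+C\ell^2+G|\lambda|$. For small $|\ell|$ the right-hand side has a negative limit, which is absurd.

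\medskip\noindent\textbf{Step 2: the drag law.} Let $b(s)=\max_{0\leq\sigma\leq1}(s\sigma-\sigma^2/2)$. Optimizing $\sigma$ in \eqref{lower} gives $J(u)\geq h^{3/2}\Phi_h(|\lambda|h^{-3/2})$, where
\[
\Phi_h(\nu)=\frac4{3h^{3/2}}\int_IH\,b\Big(\frac{3\nu h^{3/2}|x_1|}{H^2}\Big)dx_1.
\]
We set $x_1=\sqrt h\,\xi$. By dominated convergence, the convex functions $\Phi_h$ converge pointwise, as $h\to0$, to the strictly convex function $\Phi(\nu)=\int_0^\nu f$. Hence, for fixed $\nu>0$ and uniformly in $\nu'\geq0$,
\[
\Phi_h(\nu')\geq\Phi(\nu)+f(\nu)(\nu'-\nu)-o(1).
\]

For the upper bound we take $r=\sqrt h$ and $\ell=-\nu_Gh^{3/2}$. With $k(\xi)=\min\big(1,(1+\xi^2/2)^2/(3\nu_G|\xi|)\big)$, the integral in \eqref{upper} is $(\Phi(\nu_G)+o(1))h^{3/2}$. Given $\delta>0$, a smooth approximation of this $k$ thus gives $J(z)\leq(\Phi(\nu_G)+\delta)h^{3/2}$ for small $h$.

Fix $\nu\neq\nu_G$, and put $\gamma=f(\nu)-G$. Since $\Phi(\nu)-\Phi(\nu_G)\geq G(\nu-\nu_G)$, the two bounds give
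\[
J(u)-J(z)+G(\lambda-\ell)\geq-\gamma(\lambda+\nu h^{3/2})-2\delta h^{3/2}.
\]
Let $\mathcal E=\frac12\|u-z\|_h^2$. We have $|\dot\ell|+|\ell\dot r|/r\leq C\sqrt h\,(\sqrt{\mathcal E}+h^{3/2})$. So the remaining terms in \eqref{rel2} are $o(\mathcal E+h^{3/2})$, and for large $t$
\begin{equation}\label{final}
\dot{\mathcal E}+c\,\mathcal E\leq\gamma(\dot h+\nu h^{3/2})+3\delta h^{3/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.} Set $M=h-\mathcal E/\gamma$ and $\nu_\delta=\nu+3\delta/\gamma$, with $\delta$ so small that $\nu_\delta>0$. When $M\geq0$, we have $|h^{3/2}-M^{3/2}|=o(\mathcal E)$ as $t\to\infty$.

If $\nu<\nu_G$, then $M\geq h$, and \eqref{final} gives $\dot M\leq-\nu_\delta M^{3/2}$ for large $t$. Hence $\limsup t^2h\leq4/\nu_\delta^2$.

If $\nu>\nu_G$, then $M\leq h$, and \eqref{final} gives $\dot M\geq-\nu_\delta M^{3/2}$ for large $t$ whenever $M>0$. Hence $\liminf t^2h\geq4/\nu_\delta^2$, provided that $M$ is positive at arbitrarily large times. For $\gamma=1$ this is true by Lemma \ref{L:trap}, since $\mathcal E\leq2K+Ch^3$. Thus $h\geq ct^{-2}$ for large $t$. If it failed for another $\gamma>0$, we would have $K\geq ch$ for all large $t$. Then $E\leq C\|Du\|^2$, so $E$ would decay exponentially, contradicting $h\geq ct^{-2}$.

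We let $\delta\to0$ and then $\nu\to\nu_G$, and we obtain $t^2h(t)\to4/\nu_G^2$. \qed

\end{document}
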